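# Shortest pulse cycles for high-order dynamical decoupling of local fields and dipole-dipole interactions

Claude

*Autonomous unpublished manuscript*

We study how many collective pulses are needed to remove local fields and dipole-dipole interactions, with all their cross terms, from the first $K$ orders of the Magnus expansion. We give explicit cycles of 6, 15 and 24 pulses for $K=2,3,4$ and prove that the first is the shortest possible. For arbitrary $K$ we construct cycles of $3^{K+O(\sqrt K)}$ pulses. We also prove that exponential growth is unavoidable for any choice of flip angles, phases and delays. A dipolar spin ensemble therefore has no polynomial-length analogue of Uhrig decoupling.

*Introduction.* A multi-qubit quantum memory on a dense spin ensemble has to preserve an unknown many-spin state against inhomogeneous broadening and dipole-dipole interactions. The available pulses act on all spins at once, and each takes time and adds errors. It is therefore important to know how few pulses can achieve a given accuracy of dynamical decoupling (DD).

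Moiseev and Skrebnev [1] proposed a seven-pulse cycle that cancels the average Hamiltonian of both interactions, and asked whether a shorter one exists. The same cancellation is achieved with six pulses in [2], and with four pulses by Read, Serrano-Ensástiga and Martin [3], who used tetrahedral symmetry. The odd Magnus corrections can be removed by symmetrizing a cycle in time [4]. Further corrections have been treated with compound cycles [5,6], design rules [7], machine learning [8] and numerical optimization [9]. These works address fixed low orders. Concatenated averaging [10] over collective rotations does not by itself reach all orders, because it leaves the rotationally invariant corrections untouched.

In related problems a high order is cheap. A single qubit is protected to order $K$ by $O(K)$ pulses against dephasing [11] and by $O(K^2)$ pulses against general noise [12]. Terms linear in the system-bath coupling can be cancelled with $O(K)$ pulses [13]. Product formulas of polynomial length and exponentially small error have recently been found when negative time steps are allowed [14]. To our knowledge, the corresponding growth law for a dipolar ensemble has not been determined.

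In this work we find it. Let $N(K)$ be the least number of pulses in a cycle that cancels the first $K$ Magnus terms for every spin system. We show that

$$N(1)=4,\qquad N(2)=6,\qquad N(3)\le 15,\qquad N(4)\le 24, \tag{1}$$

and that for all $K$

$$\frac{15}{m}\left[\left(\frac65\right)^{m}-1\right]\le N(K)\le 3^{K+O(\sqrt K)},\qquad m=\lceil K/2\rceil . \tag{2}$$

The bound $N(1)\le4$ is due to [3], and our six-pulse cycle is a time-symmetrized tetrahedral cycle. The new results are its optimality, the cycles of 15 and 24 pulses, and both sides of (2). We first present the short cycles, then the construction for arbitrary order, and finally the lower bounds.

*Pulse Sequences.* In the rotating frame the internal Hamiltonian of the spins is

$$H_{in}=\sum_i\Delta_iI_z^i+\sum_{i>j}a_{ij}\left(3I_z^iI_z^j-I^i\cdot I^j\right). \tag{3}$$

As in [1], we use $\delta$-pulses unless stated otherwise. Their propagator $U_1(t)$ defines a unit vector $n(t)$ by $U_1^{-1}I_zU_1=n\cdot I$. The toggling-frame Hamiltonian $U_1^{-1}H_{in}U_1$ is then

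$$H(n)=\sum_i\Delta_i\,n\cdot I^i+\sum_{i>j}a_{ij}\,I^i\cdot QI^j,\qquad Q=3nn^T-1 . \tag{4}$$

A cycle of $N$ pulses is a piecewise constant function $n(t)$ of period $t_c$ with $N$ jumps per period. Any jump through an angle $\theta$ is produced by one resonant pulse of flip angle $\theta$ and suitable phase. After a period, $U_1$ is a known rotation about $z$, which is absorbed in the radio-frequency phase.

Let $U(t)$ be the propagator of $H(n(t))$. We say that the cycle has *order* $K$ if $U(t_c)$ contains no terms of degree $1,\dots,K$ in the constants $\Delta_i,a_{ij}$, for any number of spins $1/2$ and all values of the constants. Equivalently, $\bar H=\bar H^{(1)}=\dots=\bar H^{(K-1)}=0$. Shifting the start of a cycle conjugates $U(t_c)$ and preserves the order. The remainder of the Dyson series gives

$$\|U(t_c)-1\|\le\frac{(\|H_{in}\|t_c)^{K+1}}{(K+1)!}. \tag{5}$$

Let $A,B,C,D$ be unit vectors pointing to the vertices of a regular tetrahedron. Both $n$ and $Q$ sum to zero over them, so

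$$H(A)+H(B)+H(C)+H(D)=0. \tag{6}$$

We write $A_s$ for an interval of duration $s\tau$ with $n=A$. A prime denotes the substitution $A\to C$, $C\to B$, $B\to A$. We propose the cycles

$$\begin{aligned}
\mathrm T_6&=A_1B_1C_1D_2C_1B_1A_1,\\
\mathrm T_{15}&=u\,u'\,u'',\qquad u=A_1\,D_{1/2+1/\sqrt3}\,A_{1+\sqrt3}\,D_{1/2}\,B_1,\\
\mathrm T_{24}&=v\,v'\,v'',\qquad v=D_1A_2B_2D_1C_4D_1B_2A_2D_1 .
\end{aligned} \tag{7}$$

No pulse is needed between equal letters, so they contain 6, 15 and 24 pulses. Every flip angle equals $\arccos(-1/3)\approx109.47^\circ$. For example, the phases in $\mathrm T_6$ are $0^\circ,60^\circ,0^\circ,180^\circ,240^\circ,180^\circ$.

The logarithm of the propagator of a time-symmetric block contains only terms of odd degree [4]. Together with (6), this shows that $\mathrm T_6$ has order 2.

For the other two cycles we draw a polygon $x(t)=(w,h)$ in $\mathbb C\times\mathbb R=\mathbb R^3$ with the velocities

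$$A:(1,1),\qquad B:(\omega,1),\qquad C:(\omega^2,1),\qquad D:(0,-3),$$

where $\omega=e^{2\pi i/3}$. The only linear relation between these velocities is that their sum vanishes. By (6), $H(n(t))=\sum_{j=1}^3\dot x_jO_j$ with constant operators $O_j$.

For a closed polygon starting at the origin, the time-ordered integrals of degrees 1, 2 and 3 in the Dyson series are $0$, $\oint x_i\,dx_j$ and $-\oint x_ix_k\,dx_j$. Hence the cycle has order 3 if $\oint f\,dx_j=0$ for all polynomials $f$ of degree at most two. This condition does not depend on the choice of origin.

The prime acts on the velocities as the rotation $w\to\omega^2w$. If the closed polygon consists of three copies related by this rotation, every monomial form in $w,\bar w,h$ that is not invariant integrates to zero. Up to exact forms, the invariant ones reduce to three. It therefore suffices to check on one copy that

$$\int d\sigma=0,\qquad \int h\,d\sigma=0,\qquad \int|w|^2dh=0, \tag{8}$$

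where $d\sigma=\mathrm{Im}(\bar w\,dw)$.

For $\mathrm T_{15}$ put $\tau=1$ and $\alpha=2+\sqrt3$, so that $\alpha^2+1=4\alpha$. Start $u$ at $w_0=(-\alpha+i)/2$, $h=0$. It ends at $(\omega^2w_0,0)$, so the three copies join into a closed polygon. The intervals of $u$ contribute as follows.

1) On the two $A$ intervals, $w=s+i/2$ with $-\alpha/2\le s\le\alpha/2$, and we take $\sigma=-s/2$. Here $\int\sigma\,dh=0$ and $\int|w|^2dh=3\alpha/2-1/3$.

2) On $B$, $|w|^2=\alpha-s+s^2$ with $0\le s\le1$, and $\sigma$ returns linearly from $-\alpha/4$ to its initial value $\alpha/4$. Here $\int\sigma\,dh=0$ and $\int|w|^2dh=\alpha-1/6$.

3) On the first $D$, $h$ drops by $\sqrt3\alpha/2=\alpha-1/2$, at $|w|^2=1$ and $\sigma=\sqrt3/4$.

4) On the second $D$, $h$ drops by $3/2$, at $|w|^2=\alpha$ and $\sigma=-\alpha/4$.

Thus $\int d\sigma=0$, and

$$\int h\,d\sigma=-\int\sigma\,dh=\frac{3\alpha}8-\frac{3\alpha}8=0,$$

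$$\int|w|^2dh=\left(\frac{3\alpha}2-\frac13\right)+\left(\alpha-\frac16\right)-\left(\alpha-\frac12\right)-\frac{3\alpha}2=0 .$$

So $\mathrm T_{15}$ has order 3.

For $\mathrm T_{24}$ put $\tau=1/2$. The first half of $v$ is the loop

$$(0,0)\to(0,-\tfrac32)\to(1,-\tfrac12)\to(1+\omega,\tfrac12)\to(1+\omega,-1)\to(0,0).$$

The form $d\sigma$ is nonzero only on the third side, where it is uniform and $h$ has zero mean. Hence $\int h\,d\sigma=0$. Also

$$\int|w|^2dh=0+\frac13+\frac56-\frac32+\frac13=0.$$

The second half of $v$ is the image of this loop under $x\to-x$, traversed backwards. It has the opposite value of $\int d\sigma$, and its other two integrals again vanish. This proves (8).

Each of $v,v',v''$ is time-symmetric with zero average Hamiltonian. Its propagator therefore has no terms of degree 1, 2 or 4, and the same holds for the product of the three. The cubic term vanishes by (8), so for $\mathrm T_{24}$

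$$\bar H=\bar H^{(1)}=\bar H^{(2)}=\bar H^{(3)}=0. \tag{9}$$

*Cycles of Arbitrary Order.* The bare existence of cycles of every order can be inferred from controllability on nilpotent groups [15]. The construction below also bounds their length. It walks forwards and backwards along the edges of a tree, and corrects the imperfect backward steps by adjusting the forward ones.

Let $X_1,\dots,X_d$, with $d\ge2$, be free noncommuting variables, and put $X_0=-X_1-\dots-X_d$. A *positive product* is a nonempty product of factors $e^{sX_j}$ with $s>0$ and $0\le j\le d$. Let $L_K$ be the least number of factors in a positive product that equals 1 through degree $K$. Clearly $L_1\le d+1$. For $d=3$, relation (6) turns such a product into a cycle of order $K$, so $N(K)\le L_K$.

We discard all terms of degree above $K$. In this section the norm is the sum of the moduli of the coefficients, which is submultiplicative.

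1) *Backward steps.* Fix $1\le j\le d$ and $0<\eta\le1$. Take a positive product of $L=L_p$ factors that equals 1 through degree $p$. By a cyclic shift, a permutation of $X_0,\dots,X_d$ and a rescaling, we can make its longest factor come first and equal $e^{X_j/M}$, where

$$M=\left\lceil dL\,(15dL/\eta)^{1/p}\right\rceil .$$

Write the product as $e^{X_j/M}V=1+\Gamma$. With $\kappa=dL/M\le1$ we have $\|\Gamma\|\le\sum_{r>p}\kappa^r/r!\le\kappa^{p+1}$.

Put $R_j=V^M$, a positive product of fewer than $ML$ factors. Then $e^{X_j}R_j$ is a product of $M$ conjugates of $1+\Gamma$ by elements $e^{sX_j}$ with $0\le s<1$. Therefore

$$\|e^{X_j}R_j-1\|\le\exp(e^2M\kappa^{p+1})-1\le\exp(e^2\eta/15)-1\le\eta. \tag{10}$$

2) *Available corrections.* For a string $\mu=j_1\dots j_l$ over $\{1,\dots,d\}$, put $g_\mu=e^{X_{j_1}}\cdots e^{X_{j_l}}$. Every Lie polynomial $P$ can be written as

$$P=\sum_{|\mu|<K}\sum_{j=1}^d t_{\mu j}\,g_\mu X_jg_\mu^{-1},\qquad \sum|t_{\mu j}|\le4^K\|P\|, \tag{11}$$

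with coefficients that depend linearly on $P$.

To see this, we use the Dynkin–Specht–Wever theorem [16]: a Lie polynomial is unchanged when each monomial $X_{j_1}\cdots X_{j_l}X_j$ is replaced by $(l+1)^{-1}\mathrm{ad}_{X_{j_1}}\cdots\mathrm{ad}_{X_{j_l}}X_j$. In each such commutator substitute

$$\mathrm{ad}_X=\sum_{r\ge1}\frac{(-1)^{r-1}}r\left(\mathrm{Ad}_{e^X}-1\right)^r .$$

Only exponents with $r_1+\dots+r_l<K$ contribute. There are at most $2^K$ such choices, and each expands into at most $2^K$ terms of the form in (11), with coefficients of modulus at most one. This proves (11).

3) *The walk on the tree.* Given $P$, take $t_{\mu j}$ from (11). Set $\Pi_\mu=1$ for $|\mu|=K$, and for shorter strings

$$\Pi_\mu=\prod_{j=1}^d\left[e^{(1+t_{\mu j})X_j}\,\Pi_{\mu j}\,R_j\right]. \tag{12}$$

Let $\Pi(P)$ be the result for the empty string. The tree has $E\le2d^K$ edges $(\mu,j)$, so $\Pi(P)$ has at most $EML$ factors. Conjugate (12) by $g_\mu$ and use $g_{\mu j}=g_\mu e^{X_j}$. By induction, $\Pi(P)$ is an ordered product of the elements

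$$\exp\left(t_{\mu j}\,g_\mu X_jg_\mu^{-1}\right)\qquad\text{and}\qquad g_\mu\,e^{X_j}R_j\,g_\mu^{-1},$$

one of each kind per edge.

Put $\rho=2^{-10K-2}$, and fix $\eta$ by $e^{2K}E\eta=\rho/4$. Then $1/\eta\le(2^{18}d)^K$. Put also $\gamma=(4e^2)^K\rho+\rho/4$, so that $\gamma\le32^K\rho<1/4$. Let $\|P\|\le\rho$. Since $\|g_\mu^{\pm1}\|\le e^K$, expanding the ordered product with the help of (10) and (11) gives

$$\|\Pi-1\|\le e^\gamma-1,\qquad \|\Pi-1-P\|\le\rho/4+e^\gamma-1-\gamma\le\rho/4+\gamma^2 .$$

The nonlinear terms of the series for $\log\Pi$ add at most $\gamma^2$. Hence

$$\|P-\log\Pi(P)\|\le\rho/4+2\gamma^2\le3\rho/4. \tag{13}$$

By the Baker–Campbell–Hausdorff formula, $\log\Pi(P)$ is a Lie polynomial. The continuous map $P\mapsto P-\log\Pi(P)$ thus sends the finite-dimensional ball $\|P\|\le\rho$ of Lie polynomials into itself. By Brouwer's theorem it has a fixed point, at which $\Pi(P)=1$. All durations are positive, because $|t_{\mu j}|\le4^K\rho<1$. Counting the factors, we obtain

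$$L_K\le4d^{K+1}L_p^2\left[15d\,L_p\,(2^{18}d)^K\right]^{1/p}. \tag{14}$$

Taking $p=1$ shows that $L_K\le\mathrm{const}^K$. Inserting this bound for $L_p$ with $p=\lceil\sqrt K\,\rceil$ gives $L_K\le d^{K+O(\sqrt K)}$. For $d=3$ this is the upper bound in (2). The six directions $\pm x,\pm y,\pm z$ correspond to $d=5$ and need only $\pi/2$ and $\pi$ pulses.

The construction also works for pulses of finite width. Take the twelve vertices of an icosahedron, so that $d=11$. Their pairs $(n,Q)$ sum to zero and span the eight-dimensional space of vectors and traceless symmetric matrices. During a pulse, $H(n(t))$ is therefore a linear combination of the twelve vertex Hamiltonians. Each pulse inserts into $\Pi(P)$ the exponential of a Lie polynomial that is independent of $P$ and tends to zero with the pulse width. If the ratio of width to cycle time is below a positive threshold depending only on $K$, the left side of (13) stays below $\rho$. The fixed point then gives exact order $K$.

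*Lower Bounds on the Number of Pulses.* We now consider an arbitrary cycle of $N$ $\delta$-pulses that has order $K$, and start it just after a pulse. We will show that it carries exponentially many linearly independent functions, all polynomial between the pulses. Below, $\oint$ means integration over the cycle.

Let $W_0$ be the space of constant real vectors. Define spaces of vector functions by

$$W_{k+1}=W_0+\mathrm{span}\left\{b\times\int_0^tQ(s)\xi(s)\,ds:\ b\in\mathbb R^3,\ \xi\in W_k\right\}. \tag{15}$$

We first show that

$$\oint\xi\cdot Q\zeta\,dt=0\qquad\text{for }\ \xi\in W_k,\ \zeta\in W_l,\ k+l+1\le K. \tag{16}$$

Take a chain of spins $0,\dots,k$ with nearest-neighbour couplings $a_1,\dots,a_k$ and no local fields. Let $J_k(t)$ be the coefficient of $a_1\cdots a_k$ in the Heisenberg operator $I^k(t)$ of the last spin. First-order perturbation theory in $a_k$, with $i[b\cdot I,I]=b\times I$, gives

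$$J_0=I^0,\qquad J_k(t)=\left(\int_0^tQJ_{k-1}\,ds\right)\times I^k .$$

Averaging in a product state replaces each spin operator by an arbitrary vector of length at most $1/2$. The averages of $J_0,\dots,J_k$ therefore span $W_k$.

Now join the last spins of two such chains, with $k$ and $l$ bonds, by a coupling $a$. Hats refer to the second chain, and $U_0$ is the propagator at $a=0$. Then

$$U_0^{-1}(t_c)U(t_c)=1-ia\oint I^k(t)\cdot Q\hat I^{\,l}(t)\,dt+O(a^2).$$

The left side has no terms of degree $1,\dots,K$. Taking the coefficient of the product of all $k+l+1$ couplings gives $\oint J_k\cdot Q\hat J_l\,dt=0$. Averaging this identity, and those for shorter chains, in product states proves (16).

Let $2k+1\le K$ and $\delta_k=\dim W_k$. By (16), every $\xi\in W_k$ satisfies

$$3\oint(\xi\cdot n)^2dt=\oint|\xi|^2dt .$$

So the map $\xi\mapsto\xi\cdot n$ is injective. Its values are polynomials of degree at most $k$ on each of the $N$ intervals, and hence

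$$\delta_k\le N(k+1). \tag{17}$$

Next we show that $\delta_k$ grows geometrically. The matrix $Q$ is invertible, with $Q^{-1}=\frac32nn^T-1$. The space $Y=QW_k$ therefore has dimension $\delta_k$, and (16) gives

$$\oint(y\cdot n)^2dt=\frac23\oint|y|^2dt\qquad(y\in Y). \tag{18}$$

Let $Z$ be the span of the functions $b\times y$ with $b\in\mathbb R^3$ and $y\in Y$. By (15), $\delta_{k+1}=3+\dim Z$.

For the coordinate vectors $e_1,e_2,e_3$, let $F_i$ be the space of scalar functions $\varphi$ with $\varphi e_i\in Y$. If $\varphi\in F_i\cap F_j$ with $i\ne j$, then (18) gives

$$\oint\varphi^2(n_i^2+n_j^2)\,dt=\frac43\oint\varphi^2dt.$$

Since $n_i^2+n_j^2\le1$, this forces $\varphi=0$. Thus $F_i\cap F_j=0$.

Number the axes so that $c=\dim F_1$ is the smallest of the three dimensions. Consider the map that takes a function in $Z$ to its first component.

1) Its kernel contains $e_1\times Y$, which has dimension $\delta_k-c$.

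2) Its image contains the components $y_2$ and $y_3$ of every $y\in Y$. The pairs $(y_2,y_3)$ form a space of dimension $\delta_k-c$, so the image has dimension at least $(\delta_k-c)/2$.

3) Its image contains $F_2\oplus F_3$, so it also has dimension at least $2c$.

It follows that

$$\dim Z\ge\max\left\{\tfrac32(\delta_k-c),\ \delta_k+c\right\}\ge\tfrac65\,\delta_k , \tag{19}$$

where the first expression is used for $c\le\delta_k/5$ and the second otherwise. Starting from $\delta_0=3$, we obtain $\delta_k\ge15[(6/5)^{k+1}-1]$. Together with (17) for $k=m-1$, this proves the lower bound in (2).

No local fields were used, so the bound holds for the dipole-dipole interaction alone. It also holds if the cycle is required to work only for geometric couplings $a_{ij}\propto(1-3\cos^2\theta_{ij})/r_{ij}^3$ with arbitrary spin positions. Such a coupling is $r_{ij}$ times a nonzero rational function of the coordinates. The $r_{ij}^2$ are distinct irreducible polynomials, so products of distinct $r_{ij}$ are linearly independent over the rational functions. In each degree from 1 to $K$, the coefficient in $U(t_c)$ of every product of distinct couplings must therefore vanish separately. Only these coefficients entered the proof of (16).

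The bound is stronger for two natural classes of cycles. The first consists of the usual $\pi/2$ and $\pi$ sequences, in which $n$ stays on the coordinate axes. There $Q$ is diagonal, and induction in (15) shows that $Y=\bigoplus_iF_ie_i$. Hence $\dim Z=2\delta_k$, and

$$N\ge3(2^m-1)/m. \tag{20}$$

The second class consists of cycles in which all time-ordered integrals of up to $K$ components of $n$ and $Q$ vanish separately. All the $\delta$-pulse cycles constructed above belong to it, since their orders were derived for arbitrary operators with zero sum.

Let $\Phi_k$ be the span of 1 and the time-ordered integrals, up to time $t$, of at most $k$ components of $n$. A product of two functions in $\Phi_k$ lies in $\Phi_{2k}$. For $2k+1\le K$, its integrals against $n$ and $Q$ therefore vanish. So for $\varphi_0,\dots,\varphi_3\in\Phi_k$,

$$\oint\Big(\varphi_0+\sum_{i=1}^3\varphi_in_i\Big)^2dt=\oint\Big(\varphi_0^2+\frac13\sum_{i=1}^3\varphi_i^2\Big)dt .$$

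The map $(\varphi_0,\dots,\varphi_3)\mapsto\varphi_0+\sum_i\varphi_in_i$ is thus injective. This gives $\dim\Phi_{k+1}=1+3\dim\Phi_k$ and $4\dim\Phi_k\le N(k+1)$, that is,

$$N\ge2(3^m-1)/m. \tag{21}$$

Within this class, the exponent of our construction is asymptotically optimal up to a factor of two.

It remains to prove the equalities in (1). Order 1 requires $\oint n\,dt=0$ and $\oint Q\,dt=0$. The Gram matrix of the functions $1,n_1,n_2,n_3$ is then $t_c\,\mathrm{diag}(1,\frac13,\frac13,\frac13)$. It has rank 4, so $N\ge4$. This is the classical argument for spherical designs [17], which the dimension counts above extend to time-ordered integrals. The cycle $A_1B_1C_1D_1$ attains the bound.

Suppose that a cycle of order 2 has $N\le5$. Put $G(t)=\int_0^tQ\,ds$. Since $G(t_c)=0$, the tensor $\Omega=\oint Q\otimes G\,dt$ is antisymmetric. Let $[b]$ be the matrix of $b\times$. Equation (16) with $k=0$, $l=1$ says that $\Omega$ lies in the kernel of the rotation-covariant map

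$$S\wedge S'\ \mapsto\ \big(b\mapsto S[b]S'-S'[b]S\big).$$

This map is injective. Its domain, the antisymmetric square of the traceless symmetric matrices, consists of two irreducible components, of ranks 1 and 3. The map is nonzero on rank 1, because its trace $\mathrm{tr}\big([b](S'S-SS')\big)$ defines a nonzero covariant map to vectors. It is nonzero on rank 3, because the highest vector $S=ff^T$, $S'=fe_3^T+e_3f^T$, with $f=e_1+ie_2$, is sent to $2\,[f\cdot(b\times e_3)]\,ff^T$. Hence $\Omega=0$.

Let $0,G_1,\dots,G_4,0$ be the vertices of the polygon $G(t)$, with repetitions if $N<5$. The equation $\Omega=0$ reads

$$(G_1-G_3)\wedge G_2+G_3\wedge G_4=0 .$$

Either both terms vanish or they define the same plane. In both cases the values of $Q$ span at most two dimensions, so the values of $nn^T$ span at most three.

Since $\oint nn^Tdt=t_c/3$ times the unit matrix, $n$ takes three linearly independent values. Their projectors span all the values of $nn^T$, and hence also the unit matrix. This is possible only if the three vectors are orthogonal, and then every value of $n$ lies along one of them. The condition $\oint n\,dt=0$ requires both signs on each axis, which takes six intervals. This contradiction proves $N(2)=6$.

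In conclusion, the number of collective pulses needed to decouple local fields and dipole-dipole interactions to order $K$ is $2^{\Theta(K)}$. The cycle $\mathrm T_6$ gains one order over [1] with one pulse fewer and cannot be shortened. The cycle $\mathrm T_{24}$ removes every term through $\bar H^{(3)}$ with a single flip angle, delays $\tau$, $2\tau$ and $4\tau$, and half the pulses of the 48-pulse time-suspension cycle [6]. The cycles (7) are designed for ideal pulses. Unlike the robust sequences of [2,3,6–9], they have not been compensated for pulse width or flip-angle errors.

For a storage time $T$, put $\Lambda=\|H_{in}\|T\ge1$. By (5), $\lceil\Lambda(\Lambda/\varepsilon)^{1/K}\rceil$ cycles keep the error below $\varepsilon\le1/2$. Choosing $K\approx\sqrt{\log(\Lambda/\varepsilon)}$ in (2) gives $\Lambda\,e^{O(\sqrt{\log(\Lambda/\varepsilon)})}$ pulses in total, whereas the same estimate for a cycle of order 1 gives $O(\Lambda^2/\varepsilon)$. The exact values of $N(3)$ and $N(4)$, and the exact exponential rate of $N(K)$, remain open.

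**References**

[1] S. A. Moiseev and V. A. Skrebnev, *Short cycle pulse sequence for dynamical decoupling of local fields and dipole-dipole interactions*, arXiv preprint (August 2014).

[2] J. Choi, H. Zhou, H. S. Knowles, R. Landig, S. Choi, and M. D. Lukin, Phys. Rev. X **10**, 031002 (2020).

[3] C. Read, E. Serrano-Ensástiga, and J. Martin, arXiv:2506.15382.

[4] P. Mansfield, J. Phys. C **4**, 1444 (1971); C. H. Wang and J. D. Ramshaw, Phys. Rev. B **6**, 3253 (1972).

[5] D. P. Burum and W.-K. Rhim, J. Chem. Phys. **71**, 944 (1979); M. Hohwy and N. C. Nielsen, J. Chem. Phys. **106**, 7571 (1997).

[6] D. G. Cory, J. B. Miller, and A. N. Garroway, J. Magn. Reson. **90**, 205 (1990).

[7] M. Tyler, H. Zhou, L. S. Martin, N. Leitao, and M. D. Lukin, Phys. Rev. A **108**, 062602 (2023).

[8] P. Peng, X. Huang, C. Yin, L. Joseph, C. Ramanathan, and P. Cappellaro, arXiv:2102.13161.

[9] J. Chen and D. Cory, arXiv:2603.11185.

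[10] K. Khodjasteh and D. A. Lidar, Phys. Rev. Lett. **95**, 180501 (2005).

[11] G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007); W. Yang and R.-B. Liu, Phys. Rev. Lett. **101**, 180403 (2008).

[12] J. R. West, B. H. Fong, and D. A. Lidar, Phys. Rev. Lett. **104**, 130501 (2010).

[13] L. Kim and M. Marvian, arXiv:2602.05343.

[14] K. Murota, J. W. Dai, and B. Koczor, arXiv:2611.37887.

[15] J. Hilgert, K. H. Hofmann, and J. D. Lawson, *Controllability of systems on a nilpotent Lie group*, Beiträge Algebra Geom. **20**, 185 (1985).

[16] C. Reutenauer, *Free Lie Algebras* (Oxford University Press, 1993).

[17] P. Delsarte, J. M. Goethals, and J. J. Seidel, Geom. Dedicata **6**, 363 (1977).
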